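# An exact zero-energy excitation mode in the open Dicke model at finite atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below its superradiant threshold, the open Dicke model hosts a polariton that relaxes without oscillating. This zero-energy mode has recently been observed, but its theory rests on linearized equations for infinitely many atoms. Here, we prove that it is an eigenmode of the full quantum master equation, with exactly zero frequency at every sufficiently large atom number $N$. We determine its onset at arbitrary detuning, show that it is born at a true exceptional point of the Liouvillian, and obtain the $1/N$ shifts of the onset and of the decay rate in closed form. We also find an exact exceptional point of fourth order. The proof yields the large-$N$ limit of the Liouvillian spectrum throughout the normal phase, including a second family of modes attached to the unstable inverted state.

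---

Quantum gases in optical resonators allow the collective modes of a dissipative many-body system to be followed through the light that escapes [1, 2]. A transversely pumped condensate realizes the open Dicke model [3], whose lower polariton softens as the pump strength $\epsilon_p$ approaches a critical value $\epsilon_c$ [4]. Using a recoil-resolving cavity, Bölian *et al.* found that the excitation energy vanishes already at $\epsilon_z<\epsilon_c$ and stays at zero while the normal phase (NP) remains stable [5].

Such an interval appeared earlier in the linearized theory [6, 7], and the scaling of its width was derived in the dispersive limit [8]. Reference [5] treats the resonant case analytically, approximates small detunings, and fits a power law at large detuning. General arguments suggest a real Liouvillian eigenvalue near a continuous transition [9], but do not locate its onset. Finite atom numbers have been studied by diagrammatic expansion [10], numerical diagonalization [11] and a self-consistent Gaussian approximation [12]. The rigorous results on mean-field dynamics and Gaussian fluctuations [13, 14] take $N\to\infty$ at fixed time, which does not control eigenvalues. The difficulty is that only the photons are damped, and that the inverted atomic state is a second, unstable fixed point.

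In this work, we establish the zero-energy mode without linearizing or truncating the master equation. For a collective spin $N/2$ and $\hbar=1$, the Liouvillian is

$$\mathcal L\rho=-i[H,\rho]+\kappa\,(2a\rho a^\dagger-\{a^\dagger a,\rho\}),\qquad H=\omega a^\dagger a+\omega_0 m+\frac{2\lambda}{\sqrt N}(a+a^\dagger)J_x, \tag{1}$$

with $m=J_z+N/2$ and $\omega,\omega_0,\kappa,\lambda>0$. In the experiment, $\omega=-\delta_{\rm eff}$ and $\omega_0=2\omega_{\rm rec}$. We define

$$D(s)=(s+\kappa)^2+\omega^2,\qquad f(s)=(s^2+\omega_0^2)D(s),\qquad r=\frac{\epsilon_p}{\epsilon_c}=\frac{4\lambda^2\omega\omega_0}{f_0},$$

where $f_0=f(0)$ and $D_0=D(0)$. Throughout, $0<r<1$.

An eigenvalue $s$ of $\mathcal L$ has excitation frequency ${\rm Im}\,s$ and excitation rate ${\rm Re}\,s$. Eigenmodes are even or odd under conjugation with $(-1)^{a^\dagger a+m}$. Only odd modes carry a cavity field, so a zero-energy excitation is a *real odd eigenvalue*.

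The linearized polaritons are the roots $s_1,\dots,s_4$ of $f(s)=rf_0$. A real root therefore exists precisely when $r\ge r_z$, where

$$r_z=\min_{s\in\mathbb R}\frac{f(s)}{f_0},\qquad \frac{\kappa^2\omega_0^2}{D_0(D_0+\omega_0^2)}\le 1-r_z\le\frac{\kappa^2\omega_0^2}{D_0(\omega^2+\omega_0^2)}. \tag{2}$$

The minimizer $s_z\in(-\kappa,0)$ solves a cubic equation. Both bounds approach $\kappa^2\omega_0^2/\omega^4$ at large detuning, which accounts for the power law fitted in Ref. [5]. Near the inverted state one finds instead $f(s)=-rf_0$, whose roots have the form $\Gamma\pm i\nu$ and $-\kappa-\Gamma\pm i\nu'$ with $\Gamma,\nu,\nu'>0$.

We now state the results for the full model. They are proved in the Supplemental Material.

**(A) Spectrum.** *As $N\to\infty$, the spectrum of $\mathcal L$ converges to the two ladders*

$$\sum_{j=1}^4k_js_j,\qquad -(2+k_1+k_2)\Gamma-(k_3+k_4)(\kappa+\Gamma)+i(k_1-k_2)\nu+i(k_3-k_4)\nu', \tag{3}$$

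*with integers $k_j\ge0$ and parity $(-1)^{\sum k_j}$. Precisely, let a circle avoid the ladder points of one parity. For large $N$ it then avoids the eigenvalues of that parity and encloses as many of them as ladder points, counted with algebraic multiplicity. This also holds if the parameters depend on $N$ and converge.*

The first ladder is that of the quadratic theory [15]. The second is absent from any expansion around the NP, and is analogous to the resonances of unstable points of classical gradient flows [16]. To state the finite-size effects, we introduce

$$g(s)=\frac{r}{2\omega\omega_0}\left[(\omega-\omega_0)^2+\kappa^2+\frac{D(s)+rD_0/2}{1-r}\right], \tag{4}$$

which is positive for real $s$.

**(B) Zero-energy mode.** *If $r<r_z$, then for large $N$ there is no real odd eigenvalue in $[-\kappa,0]$. If $r>r_z$, let $s_1$ be the largest real root of $f=rf_0$. It is simple for all but at most one value of $r$. Whenever it is simple, $\mathcal L$ has for large $N$ a simple, exactly real odd eigenvalue*

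$$s(N)=s_1-\frac{f_0\,g(s_1)}{Nf'(s_1)}+o(1/N). \tag{5}$$

*It is the largest odd eigenvalue in $[-\kappa,0]$, and its eigenmode has a nonzero cavity field.*

The mode thus has zero energy, while its decay rate stays bounded away from zero as $N$ grows.

**(C) Onset.** *Exclude the segment $\omega=\omega_0\le\kappa/2$, and evaluate $g$ at $r=r_z$. For $r=r_z+t/N$ with fixed $t$ and large $N$, the two odd eigenvalues near $s_z$ are a nonreal conjugate pair if $t<g(s_z)$. They are real and distinct if $t>g(s_z)$. They coalesce in a $2\times2$ Jordan block at*

$$r_z(N)=r_z+\frac{g(s_z)}{N}+o(1/N). \tag{6}$$

Quantum fluctuations therefore always delay this onset. The end point of the excluded segment is also special.

**(D) Fourth-order exceptional point.** *For every large $N$, there are parameters within $O(1/N)$ of $\omega=\omega_0=\kappa/2$, $r=4/5$ at which $\mathcal L$ has a $4\times4$ Jordan block with a real odd eigenvalue $-\kappa/2+O(1/N)$.*

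At this point both polaritons reach zero energy together.

The table evaluates Eqs. (2) and (4) for the parameters of Ref. [5], $\kappa/2\pi=3.6$ kHz and $\omega_0/2\pi=7.1$ kHz.

| $\omega/2\pi$ (kHz) | 3 | 6 | 7.5 | 30 |
|---|---|---|---|---|
| $r_z$ | 0.50 | 0.850 | 0.914 | 0.99926 |
| $g(s_z)$ | 0.70 | 4.05 | 9.3 | $4.3\times10^3$ |

For $N=4\times10^4$, the first-order shift near resonance is at most about $2\times10^{-4}$. It has the wrong sign and size to explain the measured onset $r\approx0.8$ at 7.5 kHz. At 30 kHz, the first-order term exceeds the width of the interval more than a hundredfold. This indicates that such narrow intervals lie outside the validity of the linearized theory at this atom number.

In conclusion, the zero-energy excitation and the exceptional point at its onset are exact properties of the many-body open Dicke model, and their leading finite-size shifts are explicit at arbitrary detuning. The results are asymptotic, and we give no numerical value for the required $N$. They do not cover $r\ge1$ or momentum states outside the Dicke model.

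---

# Supplemental Material

## I. Quantum model and its Liouvillian

In the following, $n$ is the photon number and $\rho_{nm,n'm'}$ are matrix elements. The constants $c,C>0$ do not depend on $N$.

For $b>0$, let $\mathcal B_b$ be the Hilbert space with squared norm $\sum e^{2b(n+n')}|\rho_{nm,n'm'}|^2$. We define $\mathcal L$ on the domain $(n+n')\rho\in\mathcal B_b$, in which finite matrices are dense.

The diagonal cavity part of $\mathcal L$ is $-\kappa(n+n')-i\omega(n-n')$. The jump term obeys $\|2\kappa a\rho a^\dagger\|\le e^{-2b}\kappa\|(n+n')\rho\|$. At fixed $N$, all other terms are bounded by a multiple of $\|(1+n+n')^{1/2}\rho\|$. A Neumann series then shows that $s-\mathcal L$ has a compact inverse for large real $s$. Hence the spectrum is discrete, and the spectral projections depend continuously on the parameters.

The spectrum does not depend on $b$. Indeed, for $b'>b$ the space $\mathcal B_{b'}$ is dense in $\mathcal B_b$ and the resolvents agree on it, so the finite-rank spectral projections have the same ranges. Since $\mathcal L$ commutes with $\rho\mapsto\rho^\dagger$, the spectrum in each parity sector is symmetric about the real axis.

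We use the quadratures

$$x=\frac{a+a^\dagger}{\sqrt2},\qquad p_x=\frac{a-a^\dagger}{i\sqrt2},\qquad y=\sqrt{2/N}\,J_x,\qquad p_y=-\sqrt{2/N}\,J_y,$$

and write $\mu(\rho)={\rm tr}[(x,p_x,y,p_y)^T\rho]$. With $e_4=(0,0,0,1)^T$, the commutation relations give the exact identity

$$\mu(\mathcal L\rho)=M\mu(\rho)+\frac{4\lambda}{N}\,e_4\,{\rm tr}(xm\rho),\qquad M=\begin{pmatrix}-\kappa&\omega&0&0\\-\omega&-\kappa&-2\lambda&0\\0&0&0&\omega_0\\-2\lambda&0&-\omega_0&0\end{pmatrix}. \tag{S1}$$

Here $\det(s-M)=f(s)-rf_0$. Linearizing at the inverted state replaces $\omega_0$ by $-\omega_0$ in $M$ and gives $f(s)+rf_0$.

## II. Linearized spectrum and the analytical expression for the onset

**Stability:** Since ${\rm Im}f(i\eta)=2\kappa\eta(\omega_0^2-\eta^2)$, a root of $f=\pm rf_0$ on the imaginary axis would lie at $0$ or $\pm i\omega_0$. This is impossible for $0<r<1$, so the number of unstable roots does not depend on $r$.

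For small $r$, two roots lie near $-\kappa\pm i\omega$. The other two have real part $\mp r\kappa f_0/|D(i\omega_0)|^2+O(r^2)$. Thus all ${\rm Re}\,s_j<0$, while $f=-rf_0$ has two unstable roots and no real root. In both cases the roots sum to $-2\kappa$. This gives the form stated in the main text.

**Onset:** We have $f'<0$ for $s\le-\kappa$ and $f'>0$ for $s\ge0$. Hence $s_z\in(-\kappa,0)$ and $0<r_z<1$. With $\theta=s+\kappa/2$,

$$f-rf_0=\theta^4+c_2\theta^2+c_1\theta+c_0, \tag{S2}$$

$$c_2=\omega^2+\omega_0^2-\tfrac{\kappa^2}{2},\qquad c_1=\kappa(\omega_0^2-\omega^2),\qquad c_0=(\omega^2+\tfrac{\kappa^2}{4})(\omega_0^2+\tfrac{\kappa^2}{4})-rf_0 .$$

If $c_1\ne0$, the minimum lies on the half-line $c_1\theta<0$. By Descartes' rule, $4\theta^3+2c_2\theta+c_1$ has exactly one root there, and it is simple. If $c_1=0$ and $c_2>0$, the minimum is at $\theta=0$. So $s_z$ is unique and $f''(s_z)>0$ unless $\omega=\omega_0\le\kappa/2$.

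For $r>r_z$, the largest real root can be multiple only at a second local minimum or a stationary inflection point of $f$. A quartic has at most one such point.

**Width:** For $0\le\sigma\le\kappa$, put $B=(2\kappa\sigma-\sigma^2)/D_0$. Then

$$1-f(-\sigma)/f_0=B-(1-B)\,\sigma^2/\omega_0^2,\qquad \omega^2/D_0\le1-B\le1.$$

We replace the factor $1-B$ by either bound and maximize the resulting parabola in $\sigma$. This proves Eq. (2).

## III. Mean-field dynamics and a Lyapunov function

The mean-field state is $X=(A,\mathbf S)\in\mathbb C\times S^2$, with $A=a/\sqrt N$ and $\mathbf S=2\mathbf J/N$. Writing $\xi=A+\bar A$, we have

$$\dot A=-(\kappa+i\omega)A-i\lambda S_x,\qquad \dot S_x=-\omega_0S_y,\qquad \dot S_y=\omega_0S_x-2\lambda\xi S_z,\qquad \dot S_z=2\lambda\xi S_y. \tag{S3}$$

The poles $\downarrow$ and $\uparrow$, where $A=0$ and $S_z=\mp1$, are fixed points. Let $d(X)$ be the distance to the nearer pole. We construct a smooth, parity-invariant function $\varphi$ such that

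$$\dot\varphi\le-c\,d^2,\qquad|\nabla\varphi|\le Cd,\qquad\varphi=|A|^2+{\rm const}\ \text{ for large }|A|. \tag{S4}$$

**Construction:** Equation (S3) gives $\ddot\xi+2\kappa\dot\xi+D_0\xi=-2\lambda\omega S_x$. Therefore

$$E=\frac{\dot\xi^2+D_0\xi^2}{2\omega}+2\lambda\xi S_x+\omega_0S_z\qquad\text{obeys}\qquad\dot E=-\frac{2\kappa}{\omega}\dot\xi^2 .$$

As in the theory of Kramers–Fokker–Planck operators [17], we average along the flow and set $\varphi_0(X)=\int_0^1E(X(t))\,dt$. Then $\dot\varphi_0=-(2\kappa/\omega)\int_0^1\dot\xi^2dt$.

If this vanishes, $\xi$ and $S_x$ are constant, so $S_y=0$ and $S_x(1+rS_z)=0$. Since $r<1$, the point is a pole. The same argument for the linearized flow gives $\delta S_x(1\mp r)=0$, so the Hessian of $\dot\varphi_0$ is negative definite at both poles. Hence $\dot\varphi_0\le-cd^2$ on every compact set. Also $\varphi_0\to\infty$ as $|A|\to\infty$.

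For $|A|\ge R=2\lambda/\kappa$, we have $d|A|^2/dt\le-\kappa|A|^2$. Choose two smooth nondecreasing functions:

- $\Xi$ vanishes below $R^2$ and has slope one above $R^2+1$.
- $\Theta$ has slope one on the values that $\varphi_0$ takes for $|A|^2\le R^2+1$, and is eventually constant.

Then $\varphi=\Theta(\varphi_0)+\Xi(|A|^2)$ satisfies Eq. (S4). Its gradient vanishes at the poles by parity.

Changing the parameters by $\delta$ changes the vector field by $O(\delta\, d)$. The same $\varphi$ therefore works for all nearby parameters.

**Behavior at the poles:** Let $q_j$ be the quadratic part of $\varphi$ at the pole $j$. It decreases strictly along the linearized flow. Hence $q_\downarrow$ is positive definite, and $q_\uparrow$ is negative on the unstable subspace. A minimum of $\varphi$ has $\dot\varphi=0$, so $\downarrow$ is the only global minimizer. We normalize $\varphi(\downarrow)=0$.

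Let $u$ be the stereographic coordinate centered at the pole $j$. At $\downarrow$ it is defined by $S_x-iS_y=2u/(1+|u|^2)$, and at $\uparrow$ it is the inverse of this coordinate. Then

$$\varphi-\varphi(j)\le C\big[|A|^2+\ln(1+|u|^2)\big]\ \ (j=\downarrow,\uparrow),\qquad\varphi\ge c\Big[|A|^2+\frac{|u|^2}{1+|u|^2}\Big]\ \ (j=\downarrow). \tag{S5}$$

## IV. Localization of the eigenmodes

**Representation:** We represent $|n,m\rangle$ by $\alpha^n(n!)^{-1/2}\binom Nm^{1/2}(\zeta/\sqrt N)^m$. Doing so for both indices turns $\rho$ into a holomorphic function $F(z,z')$, with $z=(\alpha,\zeta)$. Exactly,

$$\begin{aligned}\mathcal L&=-i(H-H')+\kappa(2\partial_\alpha\partial_{\alpha'}-\alpha\partial_\alpha-\alpha'\partial_{\alpha'}),\\ H&=\omega\alpha\partial_\alpha+\omega_0\zeta\partial_\zeta+\lambda(\alpha+\partial_\alpha)(\zeta+\partial_\zeta-\zeta^2\partial_\zeta/N),\end{aligned} \tag{S6}$$

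where $H'$ acts on $z'$. This is the $\downarrow$ chart. The $\uparrow$ chart is obtained from $m\to N-m$, that is, $\zeta\to N/\zeta$. It only replaces $\omega_0\zeta\partial_\zeta$ by $\omega_0(N-\zeta\partial_\zeta)$. In both charts, parity acts as $(z,z')\to(-z,-z')$.

We identify $Z=z/\sqrt N=(\bar A,\bar u)$ and $Z'=z'/\sqrt N=(A',u')$ with mean-field states $X$ and $X'$. For a small fixed $\beta>0$, we define

$$\|F\|^2=\int|F|^2W\,d^4z\,d^4z',\qquad W=w(z)w(z'),\qquad w=e^{-|\alpha|^2}\Big(1+\frac{|\zeta|^2}{N}\Big)^{-N-2}e^{\beta N\varphi}. \tag{S7}$$

This expression has the same form in either chart. Since $\varphi-|A|^2$ is bounded, the norm is equivalent at fixed $N$ to that of $\mathcal B_b$ with $e^{-2b}=1-\beta$. It therefore leaves the spectrum unchanged.

**Basic estimate:** Holomorphic derivatives annihilate $\bar F$. Integration by parts thus gives the quantization–multiplication formula (see, e.g., [19])

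$$\langle F,\mathcal LF\rangle=\int\ell\,|F|^2W,\qquad\ell=W^{-1}\mathcal L^tW,$$

where $\mathcal L^t$ is the formal transpose. For finite matrices the boundary terms vanish. The identity extends to the domain because $|\ell|$ grows at most quadratically in $\alpha,\alpha'$. We claim that, for small $\beta$,

$${\rm Re}\,\ell\le-cN(d^2+d'^2)+C,\qquad d=d(X),\quad d'=d(X'). \tag{S8}$$

It suffices to check this for $|u|,|u'|\le1$ in each pair of charts. To leading order, transposition replaces $\partial_z/\sqrt N$ by

$$P=\partial_Z\big[|Z_1|^2+\ln(1+|Z_2|^2)-\beta\varphi\big].$$

The second derivatives of $\varphi$ are bounded, so $\ell=N\ell_0+O(1+|A|+|A'|)$, with

$$\begin{aligned}\ell_0&=-ih(Z,P)+ih(Z',P')+\kappa(2P_1P_1'-Z_1P_1-Z_1'P_1'),\\ h&=\omega Z_1P_1+\omega_0Z_2P_2+\lambda(Z_1+P_1)(Z_2+P_2-Z_2^2P_2).\end{aligned}$$

In the $\uparrow$ chart, $Z_2P_2$ in the term with $\omega_0$ is replaced by $1-Z_2P_2$. The function $\ell_0$ is a quadratic polynomial in $\beta$, and we treat its terms in turn.

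- At order $\beta^0$, $h$ is real, so ${\rm Re}\,\ell_0=-\kappa|A-A'|^2$.
- At order $\beta$, we use that the Hamiltonian part of Eq. (S3) reads $\dot Z=i\partial_Ph$ and $\dot Z'=-i\partial_{P'}h$. The dissipator contributes $-\beta\kappa[(2\bar A'-\bar A)\partial_{\bar A}\varphi(X)+(2A-A')\partial_{A'}\varphi(X')]$. The total real part is $\frac\beta2[\dot\varphi(X)+\dot\varphi(X')]+O(\beta|A-A'|(d+d'))$.
- The term of order $\beta^2$ is quadratic in $\nabla\varphi$ with bounded coefficients, and is therefore $O(\beta^2(d^2+d'^2))$.

The cross term is at most $\kappa|A-A'|^2+C\beta^2(d^2+d'^2)$. By Eq. (S4), ${\rm Re}\,\ell_0\le-(c\beta-C\beta^2)(d^2+d'^2)$. We fix $\beta$ small. The remainder $O(1+|A|+|A'|)$ is absorbed because $|A|\le d$. This proves Eq. (S8).

**Limit operators:** In the chart $j$ for both arguments, put $F^j=e^{\beta N\varphi(j)}F$. The weight for $F^j$ converges locally, with its derivatives, to

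$$W_j=\exp\big[-|z|^2-|z'|^2+\beta q_j(\bar z)+\beta q_j(z')\big].$$

Let $\mathcal F_j$ be the space of entire functions in $L^2(W_j)$. The coefficients of $\mathcal L$ converge to those of an operator $\mathcal L_j$. It is obtained from Eq. (S6) by dropping the $1/N$ term and, for $j=\uparrow$, reversing the sign of $\omega_0$.

We use the following result of Sjöstrand ([18], Theorem 3.5; see also [19], Proposition 2.1, and [20]), stated in its Bargmann form.

> Let $\Phi$ be a real, strictly plurisubharmonic quadratic form. Let $Q$ be a symmetrically ordered quadratic form $q(z,\partial_z)$ such that ${\rm Re}\,q(z,\partial_z\Phi)$ is negative definite. Then $Q$, on its maximal domain among the entire functions in $L^2(e^{-\Phi})$, has compact resolvent. The commutator $[Q,\cdot]$ acts on linear forms in $z,\partial_z$ with eigenvalues $\pm\Lambda_l$, where ${\rm Re}\,\Lambda_l<0$. The eigenvalues of $Q$, with algebraic multiplicity, are $\sum_l(k_l+\frac12)\Lambda_l$. The generalized eigenfunctions have parity $(-1)^{\sum k_l}$ and span the polynomial multiples of one Gaussian.

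Here $\mathcal L_j-\kappa$ is symmetrically ordered, and the limit of Eq. (S8) gives the required definiteness. To find the $\Lambda_l$, consider the displacement generators

$$T_v=-i[v_1p_x-v_2x+v_3p_y-v_4y,\ \cdot\ ],$$

in which $y,p_y$ are now canonical quadratures. They satisfy $[\mathcal L_\downarrow,T_v]=T_{Mv}$, and the same holds at $\uparrow$ with $\omega_0\to-\omega_0$.

The $T_v$ commute with each other and span half of the linear forms. The other four commutator eigenvalues are therefore the negatives of theirs. Thus the $\Lambda_l$ are the roots of Sec. II, with the signs of the unstable roots reversed. It follows that the spectra of $\mathcal L_\downarrow$ and $\mathcal L_\uparrow$ are the two ladders (3).

## V. Convergence of the spectrum

We work in one parity sector. Write $\mathcal L_N$ for the Liouvillian, and $\mathcal L_\infty=\mathcal L_\downarrow\oplus\mathcal L_\uparrow$ on $\mathcal F=\mathcal F_\downarrow\oplus\mathcal F_\uparrow$. The parameters may depend on $N$ and converge.

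We say that $F_N\to F$ *locally* if $F_N^j\to F^j$ uniformly on compact sets for both $j$. By Montel's theorem and Fatou's lemma, every norm-bounded sequence has a subsequence with a local limit in $\mathcal F$. Local convergence implies $\mathcal L_NF_N\to\mathcal L_\infty F$ locally.

**Step 1: No norm is lost.** Suppose that $\|F_N\|$ and $\|\mathcal L_NF_N\|$ are bounded and $F_N\to F$ locally. Then $F$ is in the domain of $\mathcal L_\infty$, and Eq. (S8) gives

$$\int N(d^2+d'^2)\,|F_N|^2W\le C.$$

Up to $C/K^2$, the squared norm thus comes from the four regions $N(d^2+d'^2)\le K^2$ around the pairs of poles.

In the two mixed regions, we rescale $F_N$ by $e^{\beta N[\varphi(\downarrow)+\varphi(\uparrow)]/2}$. The rescaled $F_N$ and $\mathcal L_NF_N$ are locally bounded, together with their derivatives. There $\mathcal L_N$ equals $\pm i\omega_0N$ plus an operator with locally bounded coefficients, so the rescaled $F_N$ is $O(1/N)$.

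Letting $K\to\infty$ gives $\|F_N\|\to\|F\|$. By polarization, inner products of such sequences converge as well.

**Step 2: Resolvents.** On a compact set that avoids the ladders, $\|(s-\mathcal L_N)F\|\ge c\|F\|$ for large $N$. Otherwise, Step 1 would produce a normalized eigenvector of $\mathcal L_\infty$ with eigenvalue in that set. Since the spectrum is discrete, the resolvents exist there and are uniformly bounded.

If $G_N$ is bounded and $G_N\to G$ locally, every local limit of $(s-\mathcal L_N)^{-1}G_N$ solves $(s-\mathcal L_\infty)F=G$. This solution is unique. Integrating over the circle in (A), we find for the spectral projections

$$\Pi_NG_N\to\Pi G\quad\text{locally}. \tag{S9}$$

Both $\Pi_N$ and $\mathcal L_N\Pi_N$ are uniformly bounded.

**Step 3: Upper bound on the rank.** Take a fixed number of orthonormal vectors in the range of $\Pi_N$. By Step 1, they converge along a subsequence to orthonormal vectors. By Eq. (S9), these lie in the range of $\Pi$. Hence ${\rm rank}\,\Pi_N\le{\rm rank}\,\Pi$ for large $N$.

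**Step 4: Lower bound on the rank.** Polynomials are dense in $\mathcal F_j$ for small $\beta$. To see this, write $W_j=|e^{Y}|^2e^{-U}$, where $U$ is a positive Hermitian form and $Y=O(\beta)$ is a holomorphic quadratic form. Polynomial multiples of $e^{-Y}$ are dense. Their Taylor series converge in norm, being dominated by a polynomial times $e^{|Y|}$.

For a polynomial $G\in\mathcal F_j$, define $G_N$ by $G_N^j=G$. By Eq. (S5) with $\beta C\le\frac12$, the weight for each argument is at most $e^{-|\alpha|^2/2}(1+|\zeta|^2/N)^{-N/2}$. This bound decreases with $N$, so dominated convergence gives $\|G_N\|\to\|G\|$. No norm is left for the other pole, and $G_N\to G$ locally.

Now choose polynomials whose images under $\Pi$ form a basis of its range. By Eq. (S9), the corresponding vectors $\Pi_NG_N$ are linearly independent for large $N$. Hence the ranks agree, which proves (A).

## VI. Real points of the ladders

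The ladders contain infinitely many points, so we must exclude accidental degeneracies with the soft mode.

**Inverted ladder:** If $k_3=k_4=0$, an odd point has $k_1\ne k_2$ and is not real. Every other point has real part below $-\kappa$.

**Normal ladder, $r<r_z$:** The roots are $-\gamma_1\pm i\nu_1$ and $-\gamma_2\pm i\nu_2$, with $\gamma_l,\nu_l>0$ and $\gamma_1+\gamma_2=\kappa$. A real point requires $(k_1-k_2)\nu_1+(k_3-k_4)\nu_2=0$. If the point is odd, neither difference vanishes and their absolute values sum to at least three. The point then lies below $-\gamma_1-\gamma_2=-\kappa$. Together with (A), this proves the first claim of (B).

**Normal ladder, $r\ge r_z$:** There is at most one nonreal pair of roots. A real point contains its two members equally often. An odd real point therefore contains at least one quantum of a real root, and lies at or below the largest real root $s_*$. Equality requires a single quantum in a root equal to $s_*$.

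Hence the multiplicity of $s_*$ in the odd limit spectrum equals its multiplicity $k$ as a root. By (A), exactly $k$ odd eigenvalues lie near $s_*$ for large $N$. For $k=1$, conjugation symmetry forces this eigenvalue to be exactly real, and no larger odd eigenvalue lies in $[-\kappa,0]$.

## VII. Finite-size shift and exceptional points

We now reduce these $k$ eigenvalues to those of a $4\times4$ matrix. Let $\mathcal R_N$ be their spectral subspace, and let $\mathcal E$ be the generalized eigenspace of $M$ at $s_*$.

**Convergence of moments:** Replace $\varphi$ in Eq. (S7) by its lower bound (S5). The weight becomes radial, so the basis functions are orthogonal. At $\beta=0$, the state $|n,m\rangle$ gives $|\alpha|^2$ the mean $n+1$ and $|u|^2/(1+|u|^2)$ the mean $(m+1)/(N+2)$. Jensen's inequality then yields

$$\sum e^{c(n+m+n'+m')}|\rho_{nm,n'm'}|^2\le C\|F\|^2 .$$

Local convergence at $\downarrow$ implies convergence of each matrix element. For bounded sequences it therefore implies convergence of $\mu(\rho)$ and ${\rm tr}(xm\rho)$. The same exponential bound holds in $\mathcal F_\downarrow$.

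**Limit modes:** Zero is a simple eigenvalue of $\mathcal L_\downarrow$. The trace is a nonzero continuous functional that annihilates the range of $\mathcal L_\downarrow$. The Gaussian null vector $\rho_0$ can thus be normalized to unit trace.

Its symmetrized second moments $V$ are the unique solution of $MV+VM^T+{\rm diag}(\kappa,\kappa,0,0)=0$, as in the linearized theory [6–8]. Substitution confirms

$$\begin{gathered}\langle yp_y\rangle=\langle xp_y\rangle=0,\qquad\langle xy\rangle=-\frac{\lambda}{2\omega_0(1-r)},\qquad\langle p_xy\rangle=\frac\kappa\omega\langle xy\rangle,\qquad\langle p_xp_y\rangle=\frac{\lambda}{2\omega},\\ \langle x^2\rangle=\frac12+\frac{r}{4(1-r)},\qquad\langle xp_x\rangle=\frac{\kappa r}{4\omega(1-r)},\qquad\langle p_x^2\rangle=1-\langle x^2\rangle-\frac{2\lambda}{\omega}\langle xy\rangle,\\ \langle p_y^2\rangle=\frac{\omega_0^2+D_0}{4\omega\omega_0},\qquad\langle y^2\rangle=\langle p_y^2\rangle-\frac{2\lambda}{\omega_0}\langle xy\rangle .\end{gathered}$$

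Since $m=(y^2+p_y^2-1)/2$ in this limit,

$$\bar m=\langle m\rangle=\frac1{4\omega\omega_0}\Big[(\omega-\omega_0)^2+\kappa^2+\frac{rD_0}{2(1-r)}\Big].$$

The operators $\rho_v=T_v\rho_0$ satisfy $\mathcal L_\downarrow\rho_v=\rho_{Mv}$, and

$$\mu(\rho_v)=v,\qquad{\rm tr}(xm\rho_v)=\tau(v):=\bar m\,v_1+\langle xy\rangle v_3 .$$

By the count in Sec. VI, the $\rho_v$ with $v\in\mathcal E$ fill the odd spectral subspace of $\mathcal L_\infty$ at $s_*$.

**Reduction:** By Step 3 of Sec. V, orthonormal bases of $\mathcal R_N$ converge along subsequences to bases of this subspace. Hence $\mu$ is injective on $\mathcal R_N$ for large $N$, and $\mathcal E_N=\mu(\mathcal R_N)\to\mathcal E$.

Define a linear functional $\tau_N$ on $\mathbb C^4$ by $\tau_N(\mu(\rho))={\rm tr}(xm\rho)$ on $\mathcal E_N$, and by $\tau_N=\tau$ on a fixed real complement of $\mathcal E$. It is real, because $\mathcal R_N$ is invariant under $\rho\mapsto\rho^\dagger$. Moreover, $\tau_N\to\tau$.

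By Eq. (S1), the restriction of $\mathcal L_N$ to $\mathcal R_N$ is *exactly* similar to the restriction to $\mathcal E_N$ of

$$M_N=M+\frac{4\lambda}{N}\,e_4\tau_N .$$

The matrix $M_N$ has just $k$ eigenvalues near $s_*$, so these are the eigenvalues we seek.

The last column of the adjugate of $s-M$ is $(-2\lambda\omega\omega_0,\,-2\lambda\omega_0(s+\kappa),\,\omega_0D,\,sD)^T$. The determinant formula for a rank-one change gives

$$\frac{\det(s-M_N)}{f_0}=\frac{f(s)}{f_0}-r+\frac{g(s)+o(1)}{N}. \tag{S10}$$

Here $f_0\,g=8\lambda^2\omega\omega_0\bar m-4\lambda\omega_0\langle xy\rangle D$, which is Eq. (4). The term $o(1)$ is a real polynomial of degree at most three whose coefficients tend to zero.

The first three rows of $s-M_N$ determine an eigenvector from its $x$ component. Every eigenvalue therefore has a single Jordan block, and its eigenmode has a nonzero cavity field.

**Simple root:** Expanding Eq. (S10) around $s_1$ gives Eq. (5). This completes the proof of (B).

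**Double root:** Let $r=r_z+t/N$, so that $s_*=s_z$ and $k=2$. The right-hand side of Eq. (S10) is strictly convex near $s_z$, with minimum $[g(s_z)-t+o(1)]/N$. Its two nearby roots are thus real and distinct for $t>g(s_z)$, and nonreal for $t<g(s_z)$.

Statement (A) holds along every convergent parameter sequence, so the same circle isolates these two eigenvalues for all $t$ in a bounded interval. At fixed $N$, their squared difference is real and continuous in $r$. It therefore vanishes at some $t=g(s_z)+o(1)$, where the two form one Jordan block. This proves (C).

**Fourfold root:** At $\omega=\omega_0=\kappa/2$ and $r=4/5$, all three coefficients in Eq. (S2) vanish, so $s_*=-\kappa/2$ and $k=4$. The map $(\omega,\omega_0,r)\mapsto\mathbf c=(c_2,c_1,c_0)$ has an invertible Jacobian there. We use $\mathbf c$ as coordinates.

Consider the characteristic polynomial of $\mathcal L_N$ on $\mathcal R_N$, and remove its cubic term by a real shift of size $O(1/N)$. Its remaining coefficients are $\mathbf c+\mathbf e_N(\mathbf c)$, where $\mathbf e_N$ is real and continuous.

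By Eq. (S10), $|\mathbf e_N|\le C/N$ on the ball $|\mathbf c|\le K/N$ for large $N$, with $C$ independent of $K$. For $K>C$, Brouwer's theorem gives a fixed point of $-\mathbf e_N$ in this ball. There the four eigenvalues coincide and form one Jordan block. This proves (D).
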